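\documentclass[3p,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eqd}{\stackrel{\mathcal{D}}{=}}
\renewcommand*{\today}{December 2026}

\begin{document}

\begin{frontmatter}

\title{\textbf{A short proof of the rate of convergence to\\ Rosenblatt-type distributions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Anh, Leonenko and Olenko on the
Kolmogorov distance between functionals of long-range dependent Gaussian fields
and their Rosenblatt-type limits. The quadratic part of the functional has the
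law of the double Wiener--It\^o integral of its own covariance kernel, so the
theorem reduces to two pointwise bounds on the covariance function. The proof
needs neither a spectral density nor a convex observation window, and its
exponent is never smaller than the original one.
\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper concerns integrals of nonlinear functions of a long-range dependent
Gaussian field over growing windows. Since the work of Rosenblatt \cite{ros},
Taqqu \cite{ta0,ta2}, and Dobrushin and Major \cite{dob}, such functionals have
been known to admit non-Gaussian limits. For functions of Hermite rank two the
limit is a double Wiener--It\^o integral, whose law is said to be of Rosenblatt
type.

Rates for this convergence were first studied for particular processes, by
Leonenko and Anh \cite{la} and by Breton and Nourdin \cite{bre}. Anh, Leonenko
and Olenko \cite{alo} then obtained a polynomial rate in the Kolmogorov metric
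for a general class of fields, convex windows, and all functions of rank two.
Their approach was later carried over to higher ranks \cite{alov} and to
hypersurfaces \cite{ov}. In all three papers the functional is compared with its
limit in the frequency domain. In \cite{alo} this comparison requires an
expansion of the spectral density, a partition of the frequency space, estimates
for singular integrals, the average decay of Fourier transforms of convex sets,
and an optimization over several cut-offs. A separate argument with Bessel test
functions shows that the limit has a bounded density.

Our aim is to prove the theorem of \cite{alo} without these steps. We use the
fact that the centred squared $L_2$-norm of a Gaussian field with covariance
kernel $b$ has the same law as the double integral of $b$ itself with respect to
a real white noise. The Rosenblatt-type law corresponds to the Riesz kernel
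$\|x-y\|^{-\alpha}$. When both integrals are taken with respect to one noise,
their mean square difference is twice the squared $L_2$-distance between the
kernels. This distance is estimated directly from the hypothesis on the
covariance function.

The distributional facts behind this coupling are known. Chi-square series for
double integrals are classical, see \cite[Section 2.7]{np}. The description of
the Rosenblatt law by the eigenvalues of the Riesz kernel goes back to
\cite{dob} and was developed by Veillette and Taqqu \cite{vt}. The work closest
to ours in method is that of Leonenko, Ruiz-Medina and Taqqu \cite{lrt}. They
prove convergence for fields by the Karhunen--Lo\`eve expansion and Fredholm
determinants, and derive the chi-square series and the bounded density of the
limit. Leonenko, Maini, Nourdin and Pistolato \cite{lmnp} point out, using
cumulants, that in rank two the limit theorem requires no spectral hypothesis.
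Laws of Gaussian quadratic forms have also been compared through their kernels
\cite{zin} and through the eigenvalues of covariance operators \cite{gnsu}. From
\cite{alo} we keep the separation of the second Hermite term and the smoothing
inequality. Our contribution is to obtain the rate by coupling the covariance
kernels, together with a remainder estimate that needs no cut-off. All the
lemmas are proved below; only the textbook facts of Section~\ref{sec:not} are
taken for granted.

Section~\ref{sec:not} fixes the notation. Section~\ref{sec:aux} contains the
assumptions, the statement from \cite{alo}, and four lemmas. The rate is proved
in Section~\ref{sec:main} and applied to some covariance models in
Section~\ref{sec:ex}. Section~\ref{sec:con} comments on the scope of the method.

\section{Notations}\label{sec:not}

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_2$ and
$\langle\cdot,\cdot\rangle$ for norms and inner products in $L_2$ spaces, and
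$\eqd$ for equality in law. The letter $C$ stands for finite constants that do
not depend on $r$ or on the running variables. The variables $\xi_1,\xi_2,\dots$
are independent and standard normal. The Kolmogorov metric is
$\rho(X,Y):=\sup_{z\in\R}|P(X\le z)-P(Y\le z)|$.

Throughout, $0<\alpha<d/2$, the set $\Delta\subset\R^d$ is bounded, measurable
and of positive Lebesgue measure, and $\Delta(r):=\{rx:x\in\Delta\}$. Since
$\Delta$ is bounded,
\begin{equation}\label{fin}
\int_{\Delta^2}\|x-y\|^{-\beta}\dd x\dd y<\infty\qquad\text{for }\beta<d.
\end{equation}

Let $\eta(x)$, $x\in\R^d$, be a measurable, mean square continuous, centred
Gaussian field with $\E\,\eta(x)\eta(y)=B(\|x-y\|)$ and $B(0)=1$. The Hermite
polynomials $H_j$, with $H_2(w)=w^2-1$, satisfy
\begin{equation}\label{orth}
\E\, H_j(\eta(x))H_k(\eta(y))=\delta_{jk}\,j!\,B^j(\|x-y\|).
\end{equation}
Let $G$ be a function of Hermite rank two. This means that $\E G^2(\xi_1)<\infty$
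and, in $L_2$ of the standard normal law,
\[
G=\sum_{j\ge2}\frac{C_j}{j!}H_j,\qquad C_2\ne0,\qquad
\sum_{j\ge2}\frac{C_j^2}{j!}=\E G^2(\xi_1).
\]

We use Wiener--It\^o integrals with respect to two white noises, each attached
to a real Hilbert space $\mathcal H$. For the real white noise $V$ on $\Delta$,
the space $\mathcal H$ is the real $L_2(\Delta)$. For the complex white noise
$W$ on $\R^d$, it consists of the complex $h\in L_2(\R^d)$ with
$h(-\lambda)=\overline{h(\lambda)}$. In both cases the single integrals $I_1(h)$
are centred and jointly Gaussian with $\E I_1(g)I_1(h)=\langle g,h\rangle$. The
double integral $I_2$ is linear, and
\begin{equation}\label{ito}
\E I_2^2(F)=2\|F\|_2^2,\qquad I_2(h\otimes h)=I_1^2(h)-\|h\|_2^2
\end{equation}
for symmetric $F\in\mathcal H\otimes\mathcal H$ and $h\in\mathcal H$, where
$(h\otimes h)(u,v):=h(u)h(v)$; see \cite{maj,np}. Consequently, if
$\langle h_j,h_k\rangle=\nu_k\delta_{jk}$ and $\sum_k\nu_k^2<\infty$, then
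\begin{equation}\label{chi}
I_2\Big(\sum_k h_k\otimes h_k\Big)=\sum_k\big(I_1^2(h_k)-\nu_k\big)
\eqd\sum_k\nu_k(\xi_k^2-1),
\end{equation}
and all three series converge in $L_2$.

Let $a\in L_2(\Delta^2)$ be real and symmetric. By the Hilbert--Schmidt theorem
there is a real orthonormal basis $(e_k)$ of $L_2(\Delta)$, called an eigenbasis
of $a$, such that
\begin{equation}\label{hs}
a=\sum_k\nu_k\,e_k\otimes e_k,\qquad\sum_k\nu_k^2<\infty,\qquad
\int_{\Delta^2}a(x,y)e_j(x)e_k(y)\dd x\dd y=\nu_k\delta_{jk}.
\end{equation}
We denote by $J(a)$ the double integral of $a$ with respect to $V$. If all
$\nu_k\ge0$, then (\ref{chi}) with $h_k=\sqrt{\nu_k}\,e_k$ gives
\begin{equation}\label{J}
J(a)\eqd\sum_k\nu_k(\xi_k^2-1).
\end{equation}

\begin{definition}
The Rosenblatt-type distribution is the law of
\begin{equation}\label{X2}
X_2(\Delta):=c_2\int_{\R^{2d}}^{\prime}K_\Delta(\lambda_1+\lambda_2)
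\frac{W(\mathrm d\lambda_1)W(\mathrm d\lambda_2)}
{\|\lambda_1\|^{(d-\alpha)/2}\|\lambda_2\|^{(d-\alpha)/2}},
\end{equation}
where the prime marks the double Wiener--It\^o integral and
\[
K_\Delta(\lambda):=\int_\Delta e^{i(\lambda,x)}\dd x,\qquad
c_2:=\frac{\Gamma((d-\alpha)/2)}{2^\alpha\pi^{d/2}\Gamma(\alpha/2)}.
\]
\end{definition}

The square integrability of the kernel in (\ref{X2}) will come out of the proof
of Lemma~\ref{lem:lim}.

\section{Assumptions and auxiliary results}\label{sec:aux}

Both of our hypotheses concern the covariance function.

\begin{assumption}\label{ass1}
For $t>0$ one has $B(t)=t^{-\alpha}L(t)$, where $L:(0,\infty)\to(0,\infty)$ is
slowly varying, that is, $L(tr)/L(r)\to1$ as $r\to\infty$ for each $t>0$.
\end{assumption}

\begin{assumption}\label{ass2}
For some $q\in(0,d/2-\alpha)$ one has $L(2r)/L(r)=1+\mathcal O(r^{-q})$ as
$r\to\infty$.
\end{assumption}

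The normalized functional and its quadratic part are
\[
X_r:=\frac{2}{C_2\,r^{d-\alpha}L(r)}\int_{\Delta(r)}G(\eta(x))\dd x,\qquad
X_{r,2}:=\frac{1}{r^{d-\alpha}L(r)}\int_{\Delta(r)}H_2(\eta(x))\dd x.
\]
Here is the theorem to be reproved.

\begin{theorem}[{\cite[Theorem 3]{alo}}]\label{th:alo}
Let $\Delta$ be convex, with the origin in its interior, and let
Assumption~{\rm\ref{ass1}} hold. Suppose that, for some $\upsilon>0$, the field
has the spectral density
\begin{equation}\label{f}
f(\|\lambda\|)=\|\lambda\|^{\alpha-d}L(1/\|\lambda\|)
\big(c_2+\mathcal O(\min(\|\lambda\|^\upsilon,1))\big),
\qquad \max(\|\lambda\|,1/\|\lambda\|)\to\infty.
\end{equation}
Suppose also that, for some $q\in(0,d/2-\alpha)$, some $\nu\in\R$ and all large $r$,
\begin{equation}\label{gr}
|1-L(tr)/L(r)|\le C\,t^\nu r^{-q},\qquad t\ge1.
\end{equation}
Then $\rho(X_r,X_2(\Delta))=o(r^{-\varkappa})$ as $r\to\infty$, for every
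$\varkappa<\frac13\min\big(\frac{\alpha(d-2\alpha)}{d-\alpha},\varkappa_1\big)$,
where
\[
\varkappa_1:=2\min\bigg(q,\Big(\frac2{d-2\alpha}+\frac2{d+1-2\alpha}
+\frac1\upsilon\Big)^{-1}\bigg).
\]
\end{theorem}

The first lemma is an elementary case of slow variation with remainder, compare
\cite[Section 3.12]{bin} and \cite[Lemma 1]{alo}.

\begin{lemma}\label{lem:L}
Under Assumptions~{\rm\ref{ass1}} and {\rm\ref{ass2}} there is
$\ell\in(0,\infty)$ such that $|L(t)-\ell|\le Ct^{-q}$ and $L(t)\le C$ for all
$t>0$.
\end{lemma}

\begin{proof}
Choose $t_0$ such that $|\ln L(2t)-\ln L(t)|\le Ct^{-q}$ for $t\ge t_0$. Summing
this bound over $t,2t,4t,\dots$ shows that $\ell(t):=\lim_nL(2^nt)$ exists in
$(0,\infty)$ and that $|\ln L(t)-\ln\ell(t)|\le Ct^{-q}$. By slow variation,
$\ell(t)/\ell(t_0)=\lim_nL(2^nt)/L(2^nt_0)=1$. So both claims hold for
$t\ge t_0$ with $\ell:=\ell(t_0)$. For $t<t_0$ they follow from
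$0<L(t)=t^\alpha B(t)\le t_0^\alpha$.
\end{proof}

The next two lemmas express the laws of $X_{r,2}$ and $X_2(\Delta)$ through the
kernels
\[
b_r(x,y):=\frac{r^\alpha B(r\|x-y\|)}{L(r)},\qquad
b(x,y):=\|x-y\|^{-\alpha},\qquad x,y\in\Delta.
\]
Both belong to $L_2(\Delta^2)$, the first because it is bounded and the second
by (\ref{fin}).

\begin{lemma}\label{lem:pre}
For every $r>0$ one has $X_{r,2}\eqd J(b_r)$.
\end{lemma}

\begin{proof}
The field $\zeta(x):=r^{\alpha/2}L^{-1/2}(r)\,\eta(rx)$, $x\in\Delta$, has
covariance $b_r$, and $X_{r,2}=\|\zeta\|_2^2-\E\|\zeta\|_2^2$. Let $(e_k)$ be an
eigenbasis of $b_r$. The centred, jointly Gaussian variables
$\langle\zeta,e_k\rangle$ have covariances $\nu_k\delta_{jk}$ by (\ref{hs}).
Hence they are independent and $\nu_k\ge0$. Parseval's identity and (\ref{J})
give
\[
X_{r,2}=\sum_k\big(\langle\zeta,e_k\rangle^2-\nu_k\big)
\eqd\sum_k\nu_k(\xi_k^2-1)\eqd J(b_r).\qedhere
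\]
\end{proof}

\begin{lemma}\label{lem:lim}
One has $X_2(\Delta)\eqd J(b)$. Moreover, there is $M<\infty$ such that
\begin{equation}\label{conc}
P\big(z<X_2(\Delta)\le z+\varepsilon\big)\le M\varepsilon,\qquad
z\in\R,\ \varepsilon>0.
\end{equation}
\end{lemma}

\begin{proof}
For real $\varphi\in L_2(\Delta)$ put
$\hat\varphi(\lambda):=\int_\Delta e^{i(\lambda,x)}\varphi(x)\dd x$. The formula
for the Fourier transform of a Gaussian function gives
\[
\int_{\Delta^2}e^{-t\|x-y\|^2}\varphi(x)\varphi(y)\dd x\dd y
=(4\pi t)^{-d/2}\int_{\R^d}e^{-\|\lambda\|^2/(4t)}|\hat\varphi(\lambda)|^2\dd\lambda.
\]
Multiply by $t^{\alpha/2-1}/\Gamma(\alpha/2)$ and integrate over $t>0$. Fubini's
theorem applies on the left since $b\in L_2(\Delta^2)$, and on the right by
positivity. The result is the classical Riesz formula
\begin{equation}\label{riesz}
\int_{\Delta^2}b(x,y)\varphi(x)\varphi(y)\dd x\dd y
=c_2\int_{\R^d}\|\lambda\|^{\alpha-d}|\hat\varphi(\lambda)|^2\dd\lambda.
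\end{equation}

Let $(e_k)$ be an eigenbasis of $b$, and put
$h_k(\lambda):=\sqrt{c_2}\,\|\lambda\|^{(\alpha-d)/2}\hat e_k(\lambda)$. Then
$h_k(-\lambda)=\overline{h_k(\lambda)}$, and polarization of (\ref{riesz}) gives
$\langle h_j,h_k\rangle=\nu_k\delta_{jk}$. In particular, $\nu_k>0$ for every
$k$, because $\hat e_k\ne0$ in $L_2(\R^d)$. By Parseval's identity in
$L_2(\Delta)$,
\[
K_\Delta(\lambda_1+\lambda_2)=\int_\Delta e^{i(\lambda_1,x)}e^{i(\lambda_2,x)}\dd x
=\sum_k\hat e_k(\lambda_1)\hat e_k(\lambda_2).
\]
Thus $\sum_kh_k\otimes h_k$ converges almost everywhere to the kernel in
(\ref{X2}), the factor $c_2$ included. It also converges in $L_2$, since its
terms are orthogonal with norms $\nu_k$, and the two limits must agree. By
(\ref{chi}) and (\ref{J}),
\[
X_2(\Delta)\eqd\sum_k\nu_k(\xi_k^2-1)\eqd J(b).
\]

For every $z$, the plane region $\{(u,v):z<\nu_1u^2+\nu_2v^2\le z+\varepsilon\}$
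has area at most $\pi\varepsilon/\sqrt{\nu_1\nu_2}$. The density of
$(\xi_1,\xi_2)$ is at most $1/(2\pi)$. Conditioning on $\xi_3,\xi_4,\dots$
therefore proves (\ref{conc}) with $M=1/(2\sqrt{\nu_1\nu_2})$.
\end{proof}

The last lemma is a standard smoothing inequality, compare \cite[Lemma 4]{alo}.

\begin{lemma}\label{lem:sm}
For any random variables $X$ and $Y$ on a common probability space,
\[
\rho\big(X+Y,X_2(\Delta)\big)\le\rho\big(X,X_2(\Delta)\big)+(M+1)(\E Y^2)^{1/3}.
\]
\end{lemma}

\begin{proof}
We may assume that $0<\E Y^2<\infty$. For $\varepsilon>0$,
\[
P(X\le z-\varepsilon)-P(|Y|>\varepsilon)\le P(X+Y\le z)
\le P(X\le z+\varepsilon)+P(|Y|>\varepsilon).
\]
By (\ref{conc}) and Chebyshev's inequality,
$\rho(X+Y,X_2(\Delta))\le\rho(X,X_2(\Delta))+M\varepsilon+\varepsilon^{-2}\E Y^2$.
Take $\varepsilon=(\E Y^2)^{1/3}$.
\end{proof}

\section{Main result}\label{sec:main}

We prove the following stronger form of Theorem~\ref{th:alo}.

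\begin{theorem}\label{th:main}
Let $\Delta$ be a bounded measurable set of positive measure, and let $G$ have
Hermite rank two. Under Assumptions~{\rm\ref{ass1}} and {\rm\ref{ass2}},
\[
\rho\big(X_r,X_2(\Delta)\big)=\mathcal O\big(r^{-\frac13\min(\alpha,\,2q)}\big),
\qquad r\to\infty.
\]
\end{theorem}

\begin{rem}
Theorem~\ref{th:alo} follows at once. Condition (\ref{gr}) with $t=2$ gives
Assumption~\ref{ass2}. Since $\alpha(d-2\alpha)/(d-\alpha)<\alpha$ and
$\varkappa_1\le2q$, every $\varkappa$ allowed in Theorem~\ref{th:alo} is
strictly smaller than $\frac13\min(\alpha,2q)$. Neither (\ref{f}) nor the
convexity of $\Delta$ is needed.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $s:=\min(\alpha,2q)$, so that $2\alpha+s\le2\alpha+2q<d$. By
Lemma~\ref{lem:L} we may take $r$ so large that $L(r)\ge\ell/2$.

First consider the quadratic part. For distinct $x,y\in\Delta$,
Lemma~\ref{lem:L} and the boundedness of $\Delta$ give
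\[
|b_r(x,y)-b(x,y)|=\frac{|L(r\|x-y\|)-L(r)|}{L(r)\,\|x-y\|^{\alpha}}
\le C\,\frac{(r\|x-y\|)^{-q}+r^{-q}}{\|x-y\|^{\alpha}}
\le\frac{C\,r^{-q}}{\|x-y\|^{\alpha+q}}.
\]
Hence, by (\ref{ito}) and (\ref{fin}),
\[
\E\big(J(b_r)-J(b)\big)^2=2\|b_r-b\|_2^2\le Cr^{-2q}.
\]
Apply Lemma~\ref{lem:sm} with $X=J(b)$ and $Y=J(b_r)-J(b)$. By
Lemmas~\ref{lem:pre} and \ref{lem:lim} we have $X+Y\eqd X_{r,2}$ and
$X\eqd X_2(\Delta)$, so
\begin{equation}\label{one}
\rho\big(X_{r,2},X_2(\Delta)\big)\le Cr^{-2q/3}.
\end{equation}

Now consider the remainder. Since $0<B\le1$, $s\le\alpha$ and $L$ is bounded,
every $j\ge3$ satisfies
\[
B^j(t)\le B^{2+s/\alpha}(t)\le Ct^{-2\alpha-s},\qquad t>0,
\]
with $C$ independent of $j$. By (\ref{orth}), a change of scale and (\ref{fin}),
\begin{align}
\E(X_r-X_{r,2})^2
&=\frac{4r^{2\alpha}}{C_2^2L^2(r)}\sum_{j\ge3}\frac{C_j^2}{j!}
\int_{\Delta^2}B^j(r\|x-y\|)\dd x\dd y\notag\\
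&\le Cr^{-s}\int_{\Delta^2}\|x-y\|^{-2\alpha-s}\dd x\dd y\le Cr^{-s}.\label{two}
\end{align}
Lemma~\ref{lem:sm} with $X=X_{r,2}$ and $Y=X_r-X_{r,2}$, together with
(\ref{one}) and (\ref{two}), yields
\[
\rho\big(X_r,X_2(\Delta)\big)\le Cr^{-2q/3}+Cr^{-s/3}\le Cr^{-s/3}.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:ex}

The hypotheses of Theorem~\ref{th:main} can be read off from $B$. The first two
models below are treated in \cite[Section 5]{alo} by expanding their spectral
densities.

\begin{example}
The local-global distinguisher model \cite{gne} is defined for $d=1,2$ and
$0<\theta\le(3-d)/2$ by
\[
B(t)=1-\frac{\alpha}{\theta+\alpha}\,t^\theta\quad(t\le1),\qquad
B(t)=\frac{\theta}{\theta+\alpha}\,t^{-\alpha}\quad(t>1).
\]
Here $L$ is constant on $(1,\infty)$, so every $q<d/2-\alpha$ is admissible. The
distance is $o(r^{-\varkappa})$ for all $\varkappa<\frac13\min(\alpha,d-2\alpha)$,
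and it is $\mathcal O(r^{-\alpha/3})$ if $\alpha<d/3$. For $d=1$ and
$\alpha=1/4$ we obtain the exponent $1/12$, whereas Theorem~\ref{th:alo} gives
the exponents below $1/18$.
\end{example}

\begin{example}
The generalized Linnik model is $B(t)=(1+t^\sigma)^{-\theta}$ with
$0<\sigma\le2$ and $\theta>0$; the value $\sigma=2$ gives the Cauchy model. Let
$\alpha=\sigma\theta<d/2$. Then
$L(t)=(1+t^{-\sigma})^{-\theta}=1+\mathcal O(t^{-\sigma})$, and the distance is
$o(r^{-\varkappa})$ for all $\varkappa<\frac13\min(\alpha,2\sigma,d-2\alpha)$.
\end{example}

\begin{example}
For $d=3$ and $0<\alpha<1$ let
\[
B(t)=\frac23\,(1+t^2)^{-\alpha/2}+\frac13\,\frac{\sin t}{t}.
\]
The spectral measure charges the unit sphere, so there is no spectral density
and Theorem~\ref{th:alo} does not apply. However, $B>0$ because
$|\sin t|/t\le\sqrt2\,(1+t^2)^{-1/2}$, and $L(t)=\frac23+\mathcal O(t^{\alpha-1})$.
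Theorem~\ref{th:main} with $q=1-\alpha$ gives the rate
$\mathcal O\big(r^{-\frac13\min(\alpha,\,2-2\alpha)}\big)$.
\end{example}

\section{Concluding Remarks}\label{sec:con}

The rate in Theorem~\ref{th:main} comes from two quantities: the $L_2$-distance
between the rescaled covariance kernel and the Riesz kernel, and the integral of
$B^3$. The Fourier transform enters only in Lemma~\ref{lem:lim}, to identify the
law of the frequency-domain integral (\ref{X2}). This explains why neither the
spectral parameter $\upsilon$ nor the shape of the window affects the exponent.

The argument depends on diagonalizing a quadratic form, and so does not cover
the higher Hermite ranks considered in \cite{alov}. The factor $1/3$ is due to
Chebyshev's inequality in Lemma~\ref{lem:sm}, and we do not claim that the
exponent is optimal.

\begin{thebibliography}{99}

\bibitem{alo} V.~Anh, N.~Leonenko, A.~Olenko, On the rate of convergence to
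Rosenblatt-type distribution, J. Math. Anal. Appl. 425 (2015) 111--132;
arXiv:1412.6860.

\bibitem{alov} V.~Anh, N.~Leonenko, A.~Olenko, V.~Vaskovych, On rate of
convergence in non-central limit theorems, Bernoulli 25 (2019) 2920--2948.

\bibitem{bin} N.H.~Bingham, C.M.~Goldie, J.L.~Teugels, Regular Variation,
Cambridge University Press, 1987.

\bibitem{bre} J.-C.~Breton, I.~Nourdin, Error bounds on the non-normal
approximation of Hermite power variations of fractional Brownian motion,
Electron. Commun. Probab. 13 (2008) 482--493.

\bibitem{dob} R.L.~Dobrushin, P.~Major, Non-central limit theorems for
non-linear functionals of Gaussian fields, Z. Wahrsch. Verw. Gebiete 50 (1979)
27--52.

\bibitem{gne} T.~Gneiting, M.~Schlather, Stochastic models that separate fractal
dimension and the Hurst effect, SIAM Rev. 46 (2004) 269--282.

\bibitem{gnsu} F.~G\"otze, A.~Naumov, V.~Spokoiny, V.~Ulyanov, Large ball
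probabilities, Gaussian comparison and anti-concentration, Bernoulli 25 (2019)
2538--2563.

\bibitem{la} N.N.~Leonenko, V.V.~Anh, Rate of convergence to the Rosenblatt
distribution for additive functionals of stochastic processes with long-range
dependence, J. Appl. Math. Stochastic Anal. 14 (2001) 27--46.

\bibitem{lmnp} N.~Leonenko, L.~Maini, I.~Nourdin, F.~Pistolato, Limit theorems
for anisotropic functionals of stationary Gaussian fields with Gneiting
covariance function, arXiv:2603.07188 (2026).

\bibitem{lrt} N.N.~Leonenko, M.D.~Ruiz-Medina, M.S.~Taqqu, Rosenblatt
distribution subordinated to Gaussian random fields with long-range dependence,
Stoch. Anal. Appl. 35 (2017) 144--177.

\bibitem{maj} P.~Major, Multiple Wiener--It\^o Integrals, Lecture Notes in Math.
849, Springer, 1981.

\bibitem{np} I.~Nourdin, G.~Peccati, Normal Approximations with Malliavin
Calculus, Cambridge University Press, 2012.

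\bibitem{ov} A.~Olenko, V.~Vaskovych, Non-central limit theorems for functionals
of random fields on hypersurfaces, ESAIM Probab. Stat. 24 (2020) 315--340.

\bibitem{ros} M.~Rosenblatt, Independence and dependence, in: Proc. 4th Berkeley
Sympos. Math. Statist. Probab., Vol.~II, University of California Press, 1961,
pp.~431--443.

\bibitem{ta0} M.S.~Taqqu, Weak convergence to fractional Brownian motion and to
the Rosenblatt process, Z. Wahrsch. Verw. Gebiete 31 (1975) 287--302.

\bibitem{ta2} M.S.~Taqqu, Convergence of integrated processes of arbitrary
Hermite rank, Z. Wahrsch. Verw. Gebiete 50 (1979) 53--83.

\bibitem{vt} M.S.~Veillette, M.S.~Taqqu, Properties and numerical evaluation of
the Rosenblatt distribution, Bernoulli 19 (2013) 982--1005.

\bibitem{zin} R.~Zintout, Total variation distance between two double
Wiener--It\^o integrals, arXiv:1302.1171 (2013).

\end{thebibliography}

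\end{document}
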